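\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short proof of LUR renormability for continuous functions on $\mathrm{F}_d$-compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Manev proved that $C(X)$ has an equivalent pointwise lower semicontinuous, locally uniformly rotund norm if $X$ is an $\mathrm{F}_d$-compact of countable spectral height. We give a short proof, in which one application of the Stone--Weierstrass theorem replaces the auxiliary inverse systems and the finite branching lemma of the original argument. In a separate final section we iterate the method and obtain the same conclusion for every Fedorchuk compact of countable spectral height.
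\end{abstract}

\section{Introduction}

Fully closed mappings go back to Fedorchuk's work \cite{fed69} on counterexamples in dimension theory. For compact spaces, which we always assume to be Hausdorff, his original definition is equivalent to the following one \cite[II.1.6]{fedFC}.

\begin{definition}
A continuous surjection $\varphi$ between compact spaces is \emph{fully closed} if $\varphi(P)\cap\varphi(Q)$ is finite for all disjoint closed subsets $P,Q$ of its domain.
\end{definition}

Transfinite iteration of such mappings leads to a class of spaces singled out by Ivanov \cite{ivanov}, and to a subclass introduced by Manev \cite{manev25}.

\begin{definition}\label{def}
Let $\{X_\alpha,\pi^\beta_\alpha,\ \alpha\le\beta<\gamma\}$ be a continuous well-ordered inverse system of compact spaces in which $X_0$ is a point and each $\pi^{\alpha+1}_\alpha$ is fully closed with metrizable fibers. Its limit $X$ is a \emph{Fedorchuk compact}, and the least length $\gamma$ of such a system with limit $X$ is the \emph{spectral height} of $X$. If every $\pi^\beta_\alpha$ is fully closed, the system is \emph{F-decomposable} and $X$ is an \emph{$\mathrm{F}_d$-compact}.
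\end{definition}

A norm is \emph{locally uniformly rotund} (LUR) if $\|x_n-x\|\to0$ whenever $\|x_n\|=\|x\|=1$ and $\|x_n+x\|\to2$. The lexicographic cubes $[0,1]^\alpha$ are $\mathrm{F}_d$-compacta, and by a theorem of Haydon, Jayne, Namioka and Rogers \cite{hjnr} their spaces of continuous functions are LUR renormable exactly when $\alpha$ is countable. Gul'ko, Ivanov, Shulikina and Troyanski \cite{gist} constructed a LUR norm on $C(X)$ for Fedorchuk compacta of height $3$. Manev then treated all finite heights \cite{manev24}, and $\mathrm{F}_d$-compacta of countable height \cite{manev25}.

The proof in \cite{manev25} collapses the fibers on which a given function has small oscillation. It takes a transfinite induction to show that the resulting spaces are Hausdorff, and a finite branching lemma to show that they are determined by finitely many levels. In Section~\ref{sec:main} we prove the theorem without either step. For each fiber of each $\pi^{\alpha+1}_\alpha$ we fix countably many functions that separate its points, \emph{with no condition on their behavior elsewhere}. By the Stone--Weierstrass theorem, every $f\in C(X)$ lies in the closed algebra generated by the functions attached to the fibers over which $f$ is not constant. The rest is a standard slicing argument. The only result we quote from renorming theory is Theorem~\ref{mot}, on which \cite{manev25} also rests.

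Several ingredients are borrowed. The use of oscillations on fibers, and the fact that they form an element of $c_0$, come from \cite{gist}; they are considered on all levels at once in \cite{manev25}. Lemma~\ref{select} is a variant of \cite[Theorem 1.1]{gist}, which is derived there from the transfer technique of \cite{motv}; we prove it directly. Identifying the largest coordinates of a vector by their sum is the idea behind Day's norm, and isolating an index by a supremum of convex functions is the idea of Deville's lemma (see \cite[Sections II.7 and VII.1]{dgz} and \cite{ot}). For related arguments with coordinates that control a continuous function, see \cite{mmot,motv}.

Section~\ref{sec:general} is not needed for Manev's theorem. There we remove the assumption of F-decomposability, which answers a question raised in \cite{manev24} and again in \cite{manev25}. We know of no earlier proof of this extension.

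\section{Preliminaries}

All functions are real valued, $\|\cdot\|$ is the supremum norm of $C(X)$, and $\tau_p$ is the topology of pointwise convergence. We abbreviate ``lower semicontinuous'' to lsc. The following criterion is due to Molt\'o, Orihuela and Troyanski, and to Raja for general norming subspaces.

\begin{theorem}[\cite{mot,raja}]\label{mot}
Let $E$ be a Banach space and $N\subset E^*$ a norming subspace. Suppose that for each $\epsilon>0$ the space $E$ is a union of countably many sets $E_n$ such that every point of $E_n$ lies in a $\sigma(E,N)$-open halfspace $H$ with $\diam(E_n\cap H)\le\epsilon$. Then $E$ has an equivalent $\sigma(E,N)$-lsc LUR norm.
\end{theorem}

We apply it to $E=C(X)$ and the linear span $N$ of the point evaluations, so that $\sigma(E,N)=\tau_p$.

\begin{lemma}\label{select}
Let $X$ be compact and let $I$ be the disjoint union of countably many sets $I_n$. For each $i\in I$ let $p_i$ be a $\tau_p$-lsc seminorm on $C(X)$ and $Z_i$ a separable subspace of $C(X)$. Say that $f\in C(X)$ \emph{selects} the index $i\in I_n$ if
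\[
p_i(f)>\sup\{p_j(f):\ j\in I_n,\ j\ne i\}\qquad(\text{where }\sup\emptyset=-\infty).
\]
If every $f$ lies in the norm closure of $\bigcup\{Z_i: f\text{ selects }i\}$, then $C(X)$ has an equivalent $\tau_p$-lsc LUR norm.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$ and a dense sequence $(h_{i,k})_{k}$ in each $Z_i$. For $q\in\Q$ let $E_{n,k,q}$ consist of those $f$ for which exactly one $i\in I_n$ satisfies $p_i(f)>q$, and $\|f-h_{i,k}\|<\epsilon/2$ for that $i$. By hypothesis these countably many sets cover $C(X)$.

Let $f\in E_{n,k,q}$ have index $i$. The set $\{p_i\le q\}$ is convex and $\tau_p$-closed and does not contain $f$. By the Hahn--Banach theorem, $f$ lies in a $\tau_p$-open halfspace $H$ on which $p_i>q$. Every $g\in E_{n,k,q}\cap H$ therefore has the same index $i$, so $\|g-h_{i,k}\|<\epsilon/2$. Theorem~\ref{mot} applies.
\end{proof}

Full closedness enters only through the next observation (compare \cite[Proposition 3.1]{gist}).

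\begin{lemma}\label{finite}
Let $\varphi:Y\to Y'$ be fully closed and let $W\subset Y\times Y$ be a compact set that misses the diagonal. Then there are only finitely many $t\in Y'$ such that $\varphi(x)=\varphi(y)=t$ for some $(x,y)\in W$.
\end{lemma}

\begin{proof}
Cover $W$ by finitely many products $P\times Q$ of disjoint closed sets. Each such $t$ belongs to one of the finite sets $\varphi(P)\cap\varphi(Q)$.
\end{proof}

Finally, we recall the Stone--Weierstrass theorem for algebras that need not separate all points. It is the usual theorem applied to the image of $X$ under the mapping $x\mapsto(g(x))_{g\in Z}$.

\begin{proposition}\label{sw}
Let $X$ be compact and $Z$ a unital subalgebra of $C(X)$. If every pair of points separated by $f\in C(X)$ is separated by some member of $Z$, then $f$ is in the norm closure of $Z$.
\end{proposition}

\section{$\mathrm{F}_d$-compacta and LUR renormability}\label{sec:main}

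Let $X$ be the limit of a system as in Definition~\ref{def}, with limit mappings $\pi_\alpha:X\to X_\alpha$. Let $T$ be the disjoint union of the spaces $X_\alpha$ with $\alpha+1<\gamma$, and put $F_t:=\pi_\alpha^{-1}(t)$ for $t\in X_\alpha\subset T$.

The compact space $(\pi^{\alpha+1}_\alpha)^{-1}(t)$ is metrizable, so countably many continuous functions separate its points. Extend them to $X_{\alpha+1}$ by Tietze's theorem and compose them with $\pi_{\alpha+1}$. This gives a countable set $D_t\subset C(X)$ such that
\begin{equation}\label{sep}
\text{$D_t$ separates any $x,y\in F_t$ with $\pi_{\alpha+1}(x)\ne\pi_{\alpha+1}(y)$.}
\end{equation}
For finite $A\subset T$ let $Z_A$ be the unital algebra generated by $\bigcup_{t\in A}D_t$. It is separable.

For $\beta<\gamma$, $\delta>0$ and a given $f\in C(X)$, consider the compact subsets of $X\times X$
\[
\Delta_\beta:=\{(x,y):\pi_\beta(x)=\pi_\beta(y)\},\qquad W_\delta:=\{(x,y):|f(x)-f(y)|\ge\delta\}.
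\]
The sets $\Delta_\beta$ decrease and their intersection is the diagonal, which $W_\delta$ misses. By compactness,
\begin{equation}\label{large}
W_\delta\cap\Delta_\beta=\emptyset\quad\text{for all sufficiently large }\beta<\gamma.
\end{equation}

\begin{theorem}[Manev \cite{manev25}]\label{main}
If $X$ is an $\mathrm{F}_d$-compact of spectral height $\gamma<\omega_1$, then $C(X)$ has an equivalent $\tau_p$-lsc LUR norm.
\end{theorem}

\begin{proof}
Fix an injection $n:\gamma\to\N$. For $t\in X_\alpha\subset T$ and finite $A\subset T$ define $\tau_p$-lsc seminorms
\[
p_t(f):=2^{-n(\alpha)}\max_{x,y\in F_t}|f(x)-f(y)|,\qquad p_A:=\sum_{t\in A}p_t .
\]
We apply Lemma~\ref{select} with $I_m$ the family of $m$-element subsets of $T$, $m\ge0$. Fix $f\in C(X)$ and put $A_\delta:=\{t\in T:p_t(f)\ge\delta\}$ for $\delta>0$.

\emph{Step 1: $A_\delta$ is finite.} Since $p_t(f)\le2^{1-n(\alpha)}\|f\|$ for $t\in X_\alpha$, the set $A_\delta$ meets only finitely many $X_\alpha$. Fix $\alpha$, and take $\beta\ge\alpha$ as in \eqref{large}. Each $t\in A_\delta\cap X_\alpha$ equals $\pi_\alpha(x)=\pi_\alpha(y)$ for some $(x,y)\in W_\delta$. There are finitely many such $t$, by Lemma~\ref{finite} applied to $\pi^\beta_\alpha$ and $(\pi_\beta\times\pi_\beta)(W_\delta)$.

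\emph{Step 2: $f$ selects $A_\delta$.} As $A_{\delta/2}$ is finite, there is $\delta'<\delta$ with $p_t(f)\le\delta'$ for all $t\notin A_\delta$. Passing from $A_\delta$ to another set $B$ of the same size replaces one or more terms $\ge\delta$ by terms $\le\delta'$. Hence $p_B(f)\le p_{A_\delta}(f)-(\delta-\delta')$.

\emph{Step 3: $f$ is in the closure of $Z:=\bigcup_{\delta>0}Z_{A_\delta}$.} Being the union of a chain of unital algebras, $Z$ is a unital algebra. Suppose that $f(x)\ne f(y)$. Since $X_0$ is a point and the system is continuous, the least $\beta$ with $\pi_\beta(x)\ne\pi_\beta(y)$ is a successor $\alpha+1$. Put $t:=\pi_\alpha(x)=\pi_\alpha(y)$. Then $p_t(f)>0$, so $D_t\subset Z$, and $D_t$ separates $x$ and $y$ by \eqref{sep}. Proposition~\ref{sw} gives $f\in\overline Z$.

Steps 2 and 3 are the hypothesis of Lemma~\ref{select}.
\end{proof}

\section{Fedorchuk compacta and LUR renormability}\label{sec:general}

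F-decomposability was used only in Step 1. Without it, $f$ may have large oscillation on infinitely many of the sets $F_t$ of one level. We get around this by descending through the levels, and ignoring at each stage the pairs of points that have already been separated. The successive choices are combined by giving each new seminorm a small coefficient, a standard device in renorming theory (see \cite{motv}).

\begin{theorem}\label{general}
If $X$ is a Fedorchuk compact of spectral height $\gamma<\omega_1$, then $C(X)$ has an equivalent $\tau_p$-lsc LUR norm.
\end{theorem}

\begin{proof}
We keep the notation introduced before Theorem~\ref{main}. For finite $A\subset T$ let $R_A\subset X\times X$ be the compact set of pairs that $Z_A$ does not separate. For $t\in T$ define the $\tau_p$-lsc seminorm
\[
p_{t,A}(f):=\max\{|f(x)-f(y)|:\ x,y\in F_t,\ (x,y)\in R_A\}\le 2\|f\|.
\]
An index is now a finite, possibly empty, sequence $i$ of triples $(\alpha,B,r)$, where $\alpha+1<\gamma$, the set $B\subset X_\alpha$ is finite, and $r$ is a positive rational. Its \emph{type} is the corresponding sequence of triples $(\alpha,|B|,r)$. There are countably many types, and we take as the sets $I_n$ the classes of indices of equal type. Let $A(i)$ be the union of the sets $B$ occurring in $i$. Put $Z_i:=Z_{A(i)}$ and, recursively,
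\[
p_\emptyset:=0,\qquad p_{i^\frown(\alpha,B,r)}:=p_i+r\sum_{t\in B}p_{t,A(i)} .
\]

Fix $f\in C(X)$ and $\epsilon>0$. Call $\beta<\gamma$ \emph{good} if $f$ selects an index $i$ with
\[
W_\epsilon\cap R_{A(i)}\cap\Delta_\beta=\emptyset .
\]
The empty index is alone in its type, so $f$ selects it, and good ordinals exist by \eqref{large}.

\begin{claim}\label{descent}
If $\alpha+1$ is good, then so is $\alpha$.
\end{claim}

\begin{proof}
Let $i$ witness that $\alpha+1$ is good, and write $A=A(i)$. The maximum of $|f(x)-f(y)|$ over $R_A\cap\Delta_{\alpha+1}$ is less than $\epsilon$. So there is $\delta\in(0,\epsilon)$ such that $W_\delta\cap R_A$ misses $\Delta_{\alpha+1}$. Apply Lemma~\ref{finite} to $\pi^{\alpha+1}_\alpha$ and $(\pi_{\alpha+1}\times\pi_{\alpha+1})(W_\delta\cap R_A)$. It shows that $p_{t,A}(f)\ge\delta$ for only finitely many $t\in X_\alpha$. Thus
\[
B:=\{t\in X_\alpha:\ p_{t,A}(f)\ge\epsilon\}
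\]
is finite, and there is $\epsilon'<\epsilon$ with $p_{t,A}(f)\le\epsilon'$ for all $t\in X_\alpha\setminus B$.

Choose $\eta>0$ such that $p_{i'}(f)\le p_i(f)-2\eta$ for all $i'\ne i$ of the same type as $i$. Choose a rational $r>0$ with $2r|B|\,\|f\|\le\eta$, and put $j:=i^\frown(\alpha,B,r)$. Any other index of the same type as $j$ has the form $j'=i'^\frown(\alpha,B',r)$, with $i'$ of the same type as $i$ and $|B'|=|B|$. If $i'\ne i$, then
\[
p_{j'}(f)\le p_{i'}(f)+\eta\le p_i(f)-\eta\le p_j(f)-\eta.
\]
If $i'=i$, then $B'\ne B$, and $p_{j'}(f)\le p_j(f)-r(\epsilon-\epsilon')$ as in Step 2 above. Hence $f$ selects $j$.

Suppose that $(x,y)\in W_\epsilon\cap R_{A(j)}\cap\Delta_\alpha$, and let $t:=\pi_\alpha(x)=\pi_\alpha(y)$. Since $R_{A(j)}\subset R_A$, we have $p_{t,A}(f)\ge\epsilon$, so $t\in B\subset A(j)$. Then $D_t$ does not separate $x$ and $y$, and \eqref{sep} gives $(x,y)\in\Delta_{\alpha+1}$. This contradicts the choice of $i$. So $j$ witnesses that $\alpha$ is good.
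\end{proof}

By Claim~\ref{descent}, the least good ordinal is not a successor. By compactness it is not a limit ordinal $\lambda$, because $\Delta_\lambda=\bigcap_{\beta<\lambda}\Delta_\beta$. Therefore $0$ is good. As $\Delta_0=X\times X$, the function $f$ selects an index $i$ such that $|f(x)-f(y)|<\epsilon$ for all $(x,y)\in R_{A(i)}$.

Let $Y$ be the image of $X$ under $\varphi(x):=(g(x))_{g\in Z_i}$. For each $y\in Y$ let $c_y$ be a value of $f$ on $\varphi^{-1}(y)$. Then $Y\setminus\varphi(\{|f-c_y|\ge\epsilon\})$ is an open neighborhood of $y$. Take a partition of unity $u_1,\dots,u_k$ on $Y$ subordinate to finitely many of these neighborhoods, corresponding to points $y_1,\dots,y_k$. The function $h:=\sum_l c_{y_l}\,u_l\circ\varphi$ satisfies $\|f-h\|\le\epsilon$, and $h\in\overline{Z_i}$ by Proposition~\ref{sw}. Thus $\dist(f,Z_i)\le\epsilon$. Since $\epsilon$ was arbitrary, Lemma~\ref{select} applies.
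\end{proof}

\end{document}
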